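\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}

\title{The Computational Power of a Single Wormhole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we determine what one computer can decide by sending
light pulses through one wormhole, provided that every pulse has a
source. If the time shift between the mouths grows without bound, it
decides exactly the hyperarithmetical sets, and hence the truth of every
arithmetical sentence. This can be done in a smooth spacetime, at a
bounded pulse rate, with no blueshift of the signals and no circular
flow of information. If the shift is fixed and has room for $k$ pulses,
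then paradox-free programs decide exactly the sets having a
$\emptyset'$-computable approximation with at most $2^k-2$ mind changes.
\end{abstract}
\maketitle

\section{Introduction}

Hogarth showed in 1992 that general relativity has models in which an
observer can learn the outcome of an infinite computation \cite{H92}.
The models in question are now called Malament--Hogarth spacetimes
(MH-spacetimes). Two standard objections to using them are that the
signal may be blueshifted without bound and that the computer may lack
room for its memory, see, e.g., \cite{EN}, \cite{EtN}, \cite{ANS}.

Andr\'eka, N\'emeti and Sz\'ekely \cite{ANS} met both objections with
the help of closed timelike curves (CTCs). Their computer stays in flat
space next to a wormhole whose mouths are shifted in time. If its search
succeeds, it emits a signal, which passes through the wormhole again and
again until it reaches the beginning of the computation. This decides
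the $\Sigma^0_1$ and $\Pi^0_1$ sets. To repeat the experiment, they
propose using further wormholes.

Several other scenarios with one computer stop at $\Delta^0_2$, the
class of sets computable from the halting problem $\emptyset'$. Welch
\cite[Thm.~B]{Welch} proves this for the black hole scenario of
\cite{EtN} with finitely many signals. Aaronson et al.\ \cite{Aar} obtain
exactly $\Delta^0_2$ for a CTC of unbounded size obeying Deutsch's
consistency condition, and Farhat and Didehvar \cite{FD} obtain the same
class for postselection. Raat \cite{Raat} reaches $\Delta^0_{d+1}$ by
nesting Deutsch's CTCs to depth $d$.

Hogarth \cite{H94} reaches all the arithmetical sets, and Welch
\cite[Thm.~A, Prop.~1]{Welch} all the hyperarithmetical ones. However,
they use infinitely many computers, placed in a tree of regions in each
of which a conformal factor diverges. The tree of the problem is built
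into the spacetime, and Welch's spacetime serving all hyperarithmetical
sets is built on a noncomputable tree.

We show that one computer and one wormhole suffice for all
hyperarithmetical sets, and that both advantages of the scenario of
\cite{ANS} can be kept. The one new physical ingredient is that the time
shift is increased from time to time, on a computable schedule which
does not depend on the problem. The same wormhole then serves for
infinitely many experiments. We also show that no program in our model
gets further, and we find the exact power of a wormhole with a fixed
shift. The classification is Theorem~\ref{thm-main}, and its realization
in spacetime is Theorem~\ref{thm-phys}.

For the standard facts of computability theory used below, see
\cite{Rogers}. In particular, we use Kleene's theorem that the
hyperarithmetical sets are the $\Delta^1_1$ sets. The characteristic
function of $A\subseteq\N$ is denoted by $\chi_A$.

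\section{What does it mean that a wormhole decides a set?}
\label{sec-model}

Let a light path lead from the computer through the wormhole and back to
the computer. We divide the life of the computer into \emph{rounds}
$0,1,2,\dots$, so that whatever leaves in round $n\ge1$ arrives in round
$n-1$. Round $n$ has $w(n)$ time slots, numbered from $0$, each of which
may contain one pulse. The \emph{width} $w$ is a computable nondecreasing
function with positive integer values. Slots are at least one time unit
apart, so a bounded time shift allows only a bounded width. Spacetimes
realizing every width will be given in Section~\ref{sec-geom}.

A pulse leaving in slot $j$ arrives in slot $j$. We call the slots with
number $j$ \emph{channel} $j$. This channel \emph{opens} in round
\[
o(j)=\min\{n: j<w(n)\},
\]
and a pulse arriving on it in that round is absorbed. In each later
round, the computer takes one of three actions on the channel. It may
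\emph{pass} whatever arrives, it may \emph{block} it, or it may
\emph{emit} a fresh pulse in its place. The word
$y_n\in\{0,1\}^{w(n)}$ records the pulses arriving in round $n$.

A \emph{program} is a total computable function of an input $e\in\N$ and
a sequence $(y_0,\dots,y_n)$. It says whether a bit is announced in round
$n$, and which one. If $n\ge1$, it also gives an action for each
$j<w(n-1)$. A finite or infinite sequence $y_0,y_1,\dots$ is
\emph{consistent} if, in each of its rounds $n\ge1$ and for each
$j<w(n-1)$,
\[
y_{n-1}(j)=
\begin{cases}
y_n(j)&\text{if the action on $j$ in round $n$ is pass,}\\
0&\text{if it is block,}\\
1&\text{if it is emit.}
\end{cases}
\]
This is the principle of self-consistency \cite{FMN} for our device. The
finite consistent sequences, called \emph{nodes}, form a tree whose
levels are finite and can be computed from $e$. Its infinite branches
are the \emph{histories}. The \emph{answer} of a node or history is the
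first bit announced along it, if there is one.

A history has a \emph{sourceless pulse} if, for some $n$ and $j$, we have
$y_n(j)=1$ and channel $j$ is passed in every round after $n$. Such a
pulse was never emitted: it has gone round infinitely many times and
comes from infinity. A history with no sourceless pulse is
\emph{admissible}. A program \emph{decides} $A$ if on every input $e$ it
has an admissible history, and every admissible history has answer
$\chi_A(e)$.

Finally, a program is \emph{paradox-free} if, for every $e$, $n$ and
$z\in\{0,1\}^{w(n)}$, there is exactly one node $(y_0,\dots,y_n)$ with
$y_n=z$. So whatever arrives from the future, there is a consistent past
(no grandfather paradox), and there is only one (no message which is its
own cause). This is the logical consistency condition of Baumeler and
Wolf \cite{BW}, applied to each finite part of the experiment.

Let $\mathcal D_m$ be the class of sets $A$ for which there is a total
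$\emptyset'$-computable $g\colon\N^2\to\{0,1\}$ such that, for each $e$,
the sequence $g(e,0),g(e,1),\dots$ changes at most $m$ times and
converges to $\chi_A(e)$. These classes come from Ershov's hierarchy
relative to $\emptyset'$, see \cite{Ershov}, \cite{EHK}. They increase
strictly, $\mathcal D_0=\Delta^0_2$, and their union consists of the
Boolean combinations of $\Sigma^0_2$ sets.

\begin{theorem}\label{thm-main}
Let $w$ be a width.
\begin{enumerate}
\item[(a)] If $w$ is bounded and has maximum $k$, then the sets decided
by paradox-free programs are exactly the members of
$\mathcal D_{2^k-2}$.
\item[(b)] If $w$ is unbounded, however slowly it grows, then they are
exactly the hyperarithmetical sets.
\end{enumerate}
In both cases the program can be chosen to have exactly one admissible
history on each input. No program, paradox-free or not, decides a set
which is not hyperarithmetical.
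\end{theorem}

The last statement is immediate. The relation ``$y$ is an admissible
history on input $e$ with answer $b$'' is arithmetical. So if a program
decides $A$, then both $A$ and its complement are $\Sigma^1_1$. We prove
(a) in Section~\ref{sec-fixed} and the rest of (b) in
Section~\ref{sec-hyp}.

\section{Why is self-consistency not enough?}\label{sec-why}

Let us write the scenario of \cite{ANS} in our terms.

\begin{example}\label{ex-zf}
Let $w$ be constantly $1$. The computer searches for a contradiction in
ZF. It emits in the round in which it finds one, and passes in all other
rounds. It announces $y_0(0)$ in round $0$.
\end{example}

If ZF is consistent, this program has two histories. In one of them all
slots are empty. In the other all slots are occupied, and the programmer
is wrongly told that ZF is inconsistent. So the scenario of \cite{ANS}
already relies on excluding sourceless pulses.\footnote{The danger of
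false signals coming from a singularity or from infinity in
MH-spacetimes was pointed out by Earman and Norton \cite{EN}.} No better
protocol can make a condition of this kind unnecessary.

\begin{proposition}\label{prop-konig}
Suppose that, on every input $e$, a program has a history and all its
histories, admissible or not, have answer $\chi_A(e)$. Then $A$ is
computable.
\end{proposition}

\begin{proof}
The nodes which do not have answer $\chi_A(e)$ form a subtree with no
infinite branch. By K\"onig's lemma, it is finite. So we can search for
a level all of whose nodes have one and the same answer. This answer is
correct, since some history passes through that level.
\end{proof}

Thus the exclusion of sourceless pulses is essential to our results. It
is the only condition at infinity that we use, and it is the one needed
in Example~\ref{ex-zf}.

\section{Problems with keeping the time shift fixed}\label{sec-fixed}

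A paradox-free program with at most $k$ channels has at most $2^k$ nodes
on each level, and so at most $2^k$ histories. Hence the upper bound in
Theorem~\ref{thm-main}(a) follows from the next lemma.\footnote{Mind
changes are also counted in \cite{FD}, one jump lower, to get exact
bounds for postselection.}

\begin{lemma}
Let $m\ge2$. If a program decides $A$ and has at most $m$ histories on
each input, then $A\in\mathcal D_{m-2}$.
\end{lemma}

\begin{proof}
Fix $e$; everything below is uniform in $e$. Call a node \emph{live} if
it lies on a history, and \emph{tainted} if it lies on an inadmissible
history. By K\"onig's lemma, being live is $\Pi^0_1$. For the same
reason, given $n$ and $j<w(n)$, it is $\Pi^0_1$ to lie on a history in
which $y_n(j)=1$ and channel $j$ is passed after round $n$. So being
tainted is $\Sigma^0_2$.

Call a pair $(n,b)$ \emph{convincing} if some live node of level $n$ has
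answer $b$, and every live node of level $n$ has answer $b$ or is
tainted. With oracle $\emptyset'$ we can enumerate the convincing pairs,
and we can compute the number $r(n)$ of live nodes of level $n$.

Let $r^*\le m$ be the number of histories. Then $r(n)\le r^*$, with
equality for large $n$. If $r(n)=r^*$, each live node of level $n$ lies
on exactly one history, and it is tainted iff this history is
inadmissible. Since the program decides $A$, we get the following.
\begin{enumerate}
\item[(i)] If $(n,b)$ is convincing and $r(n)=r^*$, then $b=\chi_A(e)$.
\item[(ii)] The pair $(n,\chi_A(e))$ is convincing for all large $n$.
\end{enumerate}
Now enumerate the convincing pairs. Adopt the first one, and afterwards
adopt each pair for which $r(n)$ is larger than for the pair last
adopted. Let $g(e,s)$ be the bit of the pair held $s$ steps after the
first adoption. By (ii), $g$ is total and a pair with $r(n)=r^*$ is
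eventually adopted. It is the last one, and its bit is correct by (i).

If the first pair has $r(n)\ge2$, there are at most $m-2$ further
adoptions. If it has $r(n)=1$, then all histories pass through one node,
which already has an answer. In that case all convincing pairs have the
same bit, and $g(e,s)$ never changes.
\end{proof}

Let us now show that this bound is attained.

\begin{lemma}\label{lem-lower}
If $w$ has maximum $k$, every $A\in\mathcal D_{2^k-2}$ is decided by a
paradox-free program having exactly one admissible history on each
input.
\end{lemma}

\begin{proof}
We may assume that $w$ is constant, by passing until the width reaches
$k$ and counting the rounds from there. Put $m=2^k$, let $g$ witness that
$A\in\mathcal D_{m-2}$, and fix $e$. Let $b=g(e,0)$, and let $c$ be the
number of changes of $g(e,\cdot)$. Then $\chi_A(e)\equiv b+c\pmod 2$.

We first compute $b_n\in\{0,1\}$ and $c_n\in\{0,\dots,m-2\}$ with
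\[
\lim b_n=b,\qquad \liminf c_n=c.
\]
The limit lemma gives $b_n$. The statement $c\le i$ is $\Pi^0_2$, so it
is equivalent to ``$P(e,i,n)$ for infinitely many $n$'' for a computable
relation $P$. Let $c_n$ be the least $i\le m-2$ with $P(e,i,n)$, and let
it be $m-2$ if there is none. Then reset $c_n$ to $0$ for $n\le1$ and
whenever $b_n\ne b_{n-1}$. This alters only finitely many terms.

Let $Q=\{R_0,R_1,1,\dots,m-2\}$, where $R_0$ and $R_1$ are two symbols
whose indices are read modulo $2$. Let $p_n=R_{b_n}$ if $c_n=0$, and let
$p_n=c_n$ otherwise. For $n\ge1$, define $f_n\colon Q\to Q$ by
\[
f_n(R_\beta)=R_\beta,\qquad
f_n(i)=\begin{cases} i&\text{if } i\le c_n,\\
R_{b_n+i}&\text{if } i>c_n.\end{cases}
\]
Fix a bijection $\lambda_0\colon Q\to\{0,1\}^k$ taking $p_0$ to the zero
word. Obtain $\lambda_n$ from $\lambda_{n-1}$ by exchanging its values at
$p_{n-1}$ and $p_n$. Then $\lambda_n(p_n)$ is the zero word for every
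$n$.

In round $n\ge1$, the program computes
$z=\lambda_{n-1}f_n\lambda_n^{-1}(y_n)$. It passes the channels on which
$z$ and $y_n$ agree, and it emits or blocks on the others so that $z$
leaves. In round $0$, it announces $\beta$ if $y_0=\lambda_0(R_\beta)$.
With $q_n=\lambda_n^{-1}(y_n)$, consistency says just that
$q_{n-1}=f_n(q_n)$. So the program is paradox-free.

Since $c_1=0$, every history starts with some $q_0=R_\beta$ and has
answer $\beta$. By the definition of $f_n$, the histories are exactly
the sequences of the following two kinds.
\begin{enumerate}
\item[(I)] $q_l=R_\beta$ for all $l$.
\item[(II)] $q_l=R_\beta$ for $l<n$ and $q_l=i$ for $l\ge n$, where
$n\ge1$, $c_n<i\le c_l$ for all $l>n$, and $\beta\equiv b_n+i$.
\end{enumerate}
In particular, $q_l$ has a final value $q$. If $p_l=q$ infinitely often,
then $y_l$ is infinitely often zero, and the history is admissible.
Otherwise $y_l=\lambda_l(q)$ is eventually constant and nonzero. Then all
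channels are eventually passed, and there is a sourceless pulse.

Hence a history of kind (I) is admissible iff $c=0$ and $\beta=b$. A
history of kind (II) is admissible iff $i=c$. In that case $n$ is the
last index with $c_n<c$; such an index $n\ge1$ exists whenever $c\ge1$.
Moreover, $c_l\neq0$ for $l>n$ gives $b_n=b$, so $\beta\equiv b+c$. Thus
there is always exactly one admissible history, and its answer is
$\chi_A(e)$.
\end{proof}

This proves Theorem~\ref{thm-main}(a). One channel decides exactly the
$\Delta^0_2$ sets. Two channels already decide all $\Pi^0_2$ statements,
such as the twin prime conjecture. However, no fixed number of channels
lets a paradox-free program decide a $\Sigma^0_3$-complete set.

\section{A wormhole computer that decides every hyperarithmetical set}
\label{sec-hyp}

Hogarth and Welch evaluate a well-founded tree by giving each vertex its
own computer and its own region of spacetime. We take over the idea of
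one infinite search for each vertex, but give the vertex only a channel.
The result of the search is available as soon as the channel opens. So
the same computer can use it in the search belonging to the parent
vertex.

Fix a universal oracle machine. For a binary word $u$, let $S(u)$ be the
set of $\sigma\in\N^{<\N}$ such that the machine, with input $u$ and
oracle $\sigma$, does not halt within $|\sigma|$ steps. Here a query
outside $\sigma$ counts as not halting. Then $S(u)$ is a tree containing
the empty sequence. Call a pair $(u_0,u_1)$ a \emph{question with value
$b$} if $S(u_b)$ has an infinite branch and $S(u_{1-b})$ has none. If $A$
is hyperarithmetical, then Kleene's normal form for $\Sigma^1_1$ sets,
applied to $A$ and its complement, lets us compute from $e$ a question
with value $\chi_A(e)$. So the next proposition completes the proof of
Theorem~\ref{thm-main}.

\begin{proposition}\label{prop-univ}
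Let $w$ be unbounded. There is a paradox-free program which has an
admissible history on every input $(u_0,u_1)$. If the input is a question
with value $b$, this history is unique, and $b$ is announced in round
$0$.
\end{proposition}

\begin{proof}
Let $G$ be the tree of the finite sequences whose entries in positions
$0,2,4,\dots$ form a member of $S(u_1)$ and whose entries in positions
$1,3,5,\dots$ form a member of $S(u_0)$.\footnote{This is the classical
game for comparing two trees, see \cite{Blackwell}.} List $\N^{<\N}$
computably and without repetitions as $\sigma_0,\sigma_1,\dots$, so that
every sequence comes after its proper initial segments. Put
\[
C(i)=\{j:\ \sigma_j\in G\text{ and $\sigma_j$ extends $\sigma_i$ by one
entry}\}.
\]
Every channel opens, because $w$ is unbounded. If $j\in C(i)$, then $j>i$
and so $o(j)\ge o(i)$.

\emph{The program.} If $j\in C(i)$ and channel $j$ is empty in the round
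in which it opens, emit on channel $i$ in the next round. In all other
cases, pass. Announce $y_0(0)$ in round $0$.

For this program, consistency means that, for $n\ge0$ and $i<w(n)$,
\begin{equation}\label{eq-rec}
y_n(i)=y_{n+1}(i)\ \vee\bigvee_{j\in C(i),\ o(j)=n}\neg y_n(j).
\end{equation}
Since $j>i$ on the right, $y_{n+1}$ determines exactly one $y_n$, by
downward induction on $i$. So the program is paradox-free.

\emph{The admissible histories.} Let $y$ be an admissible history, and
put $v_j=y_{o(j)}(j)$. Then
\begin{equation}\label{eq-sol}
y_n(i)=\bigvee_{j\in C(i),\ o(j)\ge n}\neg v_j
\qquad\text{for } n\ge o(i).
\end{equation}
Indeed, if the right side is $1$, finitely many applications of
\eqref{eq-rec} give $y_n(i)=1$. If it is $0$, then channel $i$ is passed
in every round after $n$, and admissibility gives $y_n(i)=0$. Taking
$n=o(i)$, we get
\begin{equation}\label{eq-val}
v_i=\bigvee_{j\in C(i)}\neg v_j\qquad\text{for all } i.
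\end{equation}
Conversely, let $v$ solve \eqref{eq-val}, and define $y$ by
\eqref{eq-sol}. Then $y_{o(i)}(i)=v_i$, so \eqref{eq-rec} holds. If
$y_n(i)=1$, there is an emission on channel $i$ in some round
$o(j)+1>n$. Therefore the admissible histories correspond bijectively to
the solutions of \eqref{eq-val}.

There is always a solution. Put $x_i=v_i$ if $|\sigma_i|$ is even and
$x_i=\neg v_i$ if it is odd. Then \eqref{eq-val} becomes
$x_i=\bigvee_{j\in C(i)}x_j$ in the first case and
$x_i=\bigwedge_{j\in C(i)}x_j$ in the second. This system is monotone, so
the Knaster--Tarski fixed point theorem applies.

\emph{Correctness.} Let the input be a question with value $b$. Then $G$
has no infinite branch, because $S(u_{1-b})$ has none. So \eqref{eq-val}
determines $v$ on $G$ by well-founded induction. If $\sigma_i\notin G$,
then $C(i)$ is empty and $v_i=0$. Hence the solution is unique.

Call $v_i$ the label of $\sigma_i$. In $G$, a vertex with label $1$ has a
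child with label $0$, and all children of a vertex with label $0$ have
label $1$. Let $f$ be an infinite branch of $S(u_b)$, and suppose that
$v_0\ne b$. Start at the root. From a vertex with label $1$, move to a
child with label $0$. From a vertex with label $0$, move on by appending
the next unused entry of $f$. The labels alternate, so the entries of $f$
fill the even positions if $b=1$ and the odd positions if $b=0$. Hence
every move stays in $G$. We get an infinite branch of $G$, a
contradiction. So $y_0(0)=v_0=b$.
\end{proof}

This program uses only the operations of Example~\ref{ex-zf}. It never
blocks, and it reads a channel only at its opening, where the pulse is
absorbed anyway. By \eqref{eq-rec}, the bit $y_n(i)$ depends only on bits
with lexicographically larger index $(n,i)$. So no bit depends on itself,
even indirectly. The history is also free of contradiction if the
programmer submits a pair which is not a question. This matters because
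being a question is undecidable.

Let us note that a program which exploits paradoxes, in the manner of
Brun \cite{Brun}, can do without the growing width. So the restriction to
paradox-free programs in Theorem~\ref{thm-main}(a) is needed.

\begin{example}\label{ex-boot}
Let $w$ be constantly $1$. Given a question, let $V$ be the tree
consisting of the empty sequence and the sequences $(b)^\frown\sigma$
with $b\in\{0,1\}$ and $\sigma\in S(u_b)$. Read the arriving bits as
$1^{f(0)}0\,1^{f(1)}0\dots$, and announce $f(0)$ if it is a bit. In round
$n\ge1$, if the entries of $f$ completed so far form a member of $V$,
send out $y_{n-1}$, doing so by passing when $y_n=y_{n-1}$. Otherwise
send out $\neg y_{n-1}$.
\end{example}

A history of this program is admissible iff it has infinitely many
zeros. So the admissible histories are the codes of the infinite
branches of $V$, and all of them have the correct answer.\footnote{This
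is a version of the known connection between B\"uchi acceptance for
Turing machines and $\Sigma^1_1$ sets, see, e.g., \cite{Finkel}.} Here
every bit is its own cause, and wrong guesses are excluded by the threat
of a grandfather paradox. Proposition~\ref{prop-univ} needs neither
device.

\section{Smooth spacetimes in which the signals are not blueshifted}
\label{sec-geom}

A growing time shift blueshifts the light that crosses the wormhole
towards the past. We avoid this by letting the shift grow only while no
pulse is in the throat. As in \cite{MTY} and \cite{FN}, the shift is
produced by a lapse function which varies along the wormhole. The speed
of light is $1$.

Let $(\Sigma,h)$ be Euclidean $3$-space with one handle attached. That
is, $h$ is a smooth Riemannian metric which is Euclidean outside a
compact set, and the handle contains a nonseparating cylinder
$S^2\times[-1,2]$ on which $h=d\Omega^2+ds^2$. Let $O$ be a point of the
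Euclidean part. Choose a closed broken geodesic $\Gamma$ from $O$ to $O$
which traverses the cylinder once, along a generator, in the direction of
increasing $s$. Let $L$ be its length, and let $a$ be the length of its
part from $s=1$ to $O$.

\begin{example}\label{ex-M}
Take a width $w$ and a nondecreasing sequence of \emph{pauses}
$\pi_n\ge3$. Put
\[
T_0=0,\quad T_{n+1}=T_n+w(n)+\pi_n,\quad
I_n=[T_n-a-2,\ T_n-a+w(n)].
\]
The gap between $I_n$ and $I_{n+1}$ has length $\pi_n-2\ge1$, and
$T_{n+1}-T_n$ is nondecreasing. So there is a smooth nondecreasing
$D\colon\R\to\R$ with
\[
D=0\ \text{ on }(-\infty,-a-3],\qquad
D=L+T_{n+1}-T_n\ \text{ on } I_n.
\]
Let $\varphi\colon\R\to[0,1]$ be smooth, equal to $1$ for $s\le0$ and to
$0$ for $s\ge1$. Take the two pieces
\begin{align*}
&\R\times\bigl(\Sigma\setminus(S^2\times[0,1])\bigr)
&&\text{with metric } -dt^2+h,\\
&\R\times S^2\times(-1,2)
&&\text{with metric } -\bigl(1+\varphi(s)D'(\tau)\bigr)^2d\tau^2+h.
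\end{align*}
Obtain $M$ by gluing them with $t=\tau+D(\tau)$ over $-1<s<0$, and with
$t=\tau$ over $1<s<2$. Put the computer and the programmer at rest at
$O$, and put mirrors at rest at the corners of $\Gamma$.
\end{example}

The map $\tau\mapsto\tau+D(\tau)$ is an increasing diffeomorphism of
$\R$, and both gluing maps are isometries preserving the time
orientation. So $M$ is a bundle over $\Sigma$ with fibre $\R$, and it is
a smooth, Hausdorff, time-oriented spacetime. No points have been
removed. The wormhole starts with no time shift, and outside a tube over
a compact subset of $\Sigma$ the metric is that of Minkowski spacetime.
If $w$ and $\pi_n$ are constant, the shift is eventually constant, as in
\cite[Example~5]{ANS}.

\begin{lemma}\label{lem-geom}
Let $j<w(n)$. A pulse leaving $O$ along $\Gamma$ at time $t=T_{n+1}+j$
returns to $O$ at time $t=T_n+j$, with unchanged frequency.
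\end{lemma}

\begin{proof}
Let the pulse leave at $T_{n+1}+x$, where $|x-j|<1/2$. It reaches $s=0$
at $t=T_{n+1}+x+L-a-1$. Put $\tau_0=T_n+x-a-1$. The interval
$[\tau_0,\tau_0+1]$ lies in the interior of $I_n$. Hence
\[
\tau_0+D(\tau_0)=T_{n+1}+x+L-a-1,
\]
and the pulse enters the throat $0\le s\le1$ at $\tau=\tau_0$. As $D'=0$
on $I_n$, the metric there is $-d\tau^2+h$. So the pulse reaches $s=1$ at
$t=\tau=\tau_0+1$, and it reaches $O$ at $t=T_n+x$.

Now $t$ is proper time at $O$, and the derivative of the arrival time
with respect to the departure time is $1$. So the frequency is unchanged.
\end{proof}

Thus $M$ realizes the rounds of Section~\ref{sec-model}, with slot $j$ of
round $n$ at time $T_n+j$. It remains to see that the computer can keep
up with them.

\begin{theorem}\label{thm-phys}
There are a single spacetime of the form of Example~\ref{ex-M}, with
computable $w$ and $\pi_n$, and a single program with the following
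properties.
\begin{enumerate}
\item[(i)] Every question supplied before time $0$ has exactly one
admissible history, and in it the programmer receives the value of the
question at time $0$.
\item[(ii)] At most one pulse per unit of proper time crosses the throat.
Each pulse is absorbed with the frequency with which it was emitted,
however many times it has gone round.
\item[(iii)] The computer and the programmer follow a complete timelike
geodesic in a flat region of infinite spatial volume.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $w(n)=n+1$, so that $o(j)=j$, and use the program of
Proposition~\ref{prop-univ}. Its actions in round $n+1$ depend only on
$y_n(n)$, on the index of the parent of $\sigma_n$, and on whether
$\sigma_n\in G$. The last test runs the universal machine twice, for at
most $|\sigma_n|$ steps each time, and reads at most $|\sigma_n|$ symbols
of each input word. So the time needed to prepare round $n+1$ has a
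computable nondecreasing bound which does not depend on the input. Choose
$\pi_n$ larger than this bound.

Now (i) follows from Proposition~\ref{prop-univ} and
Lemma~\ref{lem-geom}. Pulses cross the sphere at $s\in[0,1]$ only at
$\tau=T_n+j-a-1+s$. These values are at least $1$ apart, and the lapse is
at least $1$. Together with Lemma~\ref{lem-geom}, this gives (ii).
Property (iii) holds by the choice of $O$.
\end{proof}

The programs of Lemma~\ref{lem-lower} run with constant pauses. Their
actions are read from a finite table once $(b_n,c_n)$ is known, and the
last pair may be repeated until the next one has been computed. They do
have to observe all $k$ slots of a round, without absorbing them, before
acting. For this, let $\Gamma$ begin with a detour of length greater than
$k$ which returns close to $O$, and carry out the actions at its end.

\section{On the physical assumptions of the scenario}

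We share the idealizations of \cite{ANS}. Light follows geometric optics,
the mirrors are lossless, and the computer is a test body which works
forever without errors. The stress-energy of the handle is whatever
Einstein's equations assign to the metric, and traversable wormholes
require exotic matter \cite{MTY}. We claim nothing about the stability of
$M$. Lemma~\ref{lem-geom} concerns the signals, and stray radiation
crossing the throat while $D'>0$ may be blueshifted. Quantum effects may
forbid time machines altogether \cite{Hawking}; for quantum obstructions
in other MH-spacetimes, see \cite{BK}.

Our additional requirement is that the shift be increased infinitely many
times. By Theorem~\ref{thm-main}(a), a paradox-free program cannot do
without an unbounded shift. Unbounded growth in itself is not unusual
for a wormhole. Frolov and Novikov \cite{FN} show that the shift keeps
growing when the two mouths are held at different gravitational
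potentials. We make it grow in steps in order to keep the frequency of
the signals exactly constant.

\section{Repeating the experiment with the same wormhole}

A question occupies infinitely many channels forever. Still, it need not
occupy all of them.

\begin{corollary}\label{cor-rep}
The spacetime of Theorem~\ref{thm-phys} can be chosen so that its one
computer answers any infinite sequence of questions, each computed from
the answers to the earlier ones. There is exactly one admissible history,
and in it each question is answered correctly a finite time after it is
asked.
\end{corollary}

\begin{proof}
Partition the channels into the sets $K_l=\{2^l(2i+1)-1:i\in\N\}$. When
question $l$ is ready, list the channels of $K_l$ which have not yet
opened in increasing order, and let them play the roles of channels
$0,1,2,\dots$ in Proposition~\ref{prop-univ}. That proof needs only that
these channels open in computable rounds, in the order of the list. The
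answer is read when the first of them opens. Unused channels are always
passed, so they are empty in an admissible history.

The actions on $K_l$ depend only on the bits on $K_0,\dots,K_l$. So, by
induction on $l$, the admissible contents of $K_l$ exist, are unique, and
give the right answer. In round $n$ just one channel opens, and it is
unused or stands for some $\sigma_j$ with $j\le n$. Hence the work needed
between two rounds still has a computable bound depending only on $n$.
\end{proof}

The same device can also take infinite inputs, read bit by bit.

\begin{corollary}\label{cor-borel}
One spacetime and one program as in Theorem~\ref{thm-phys} have the
following property. For every Borel set $B\subseteq2^\N$, there are a
code $z\in2^\N$ and words $u_0,u_1$ such that, given $u_0,u_1$ and the
streams $z$ and $x\in2^\N$, the computer announces at time $0$ whether
$x\in B$.
\end{corollary}

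\begin{proof}
Give the universal machine two further input tapes for $z$ and $x$. Both
$B$ and its complement are analytic. So, by the relativized normal form,
there are $z,u_0,u_1$ such that for every $x$ the pair $(u_0,u_1)$ is a
question relative to $(z,x)$, with value $1$ iff $x\in B$. The proofs of
Proposition~\ref{prop-univ} and Theorem~\ref{thm-phys} apply unchanged,
since the test for $\sigma_n\in G$ reads at most $|\sigma_n|$ bits of
each stream.
\end{proof}

For computations carried out in trees of regions, Welch
\cite[Thm.~C]{Welch} gives for each spacetime a countable ordinal
bounding the Borel ranks of the questions resolvable in it.
Corollary~\ref{cor-borel} shows that no such bound holds for our
scenario, in which the tree is part of the input.

\section{Concluding remarks}

We have seen that a single wormhole and a single computer reach the class
of sets for which earlier relativistic scenarios needed infinite arrays
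of computers. For paradox-free programs, the power depends only on the
supremum of the number of channels. It is $\mathcal D_{2^k-2}$ for $k$
channels and $\Delta^1_1$ for unboundedly many. If sourceless pulses are
allowed, it drops to the computable sets in both cases.

Two problems seem worth pursuing. The first is to classify the power of
the device when pulses can be lost or falsely detected. Repeated
amplification then becomes necessary, and the condition that every pulse
has a source must be restated for chains of amplifications. The second is
to decide whether that condition can be derived from a field theory on
$M$. By Proposition~\ref{prop-konig}, all the noncomputable power of the
wormhole rests on it.

\end{document}
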